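\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\GL}{\mathrm{GL}(d,\R)}
\newcommand{\M}{\mathcal M}
\newcommand{\Erg}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathsf D}
\newcommand{\va}{\vec\alpha}
\newcommand{\vc}{\vec\chi}
\newcommand{\vL}{\vec L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{\dim_{\mathrm H}}
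\newcommand{\dP}{\dim_{\mathrm P}}
\newcommand{\dL}{\dim_{\mathrm L}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\dist}{\mathrm d}

\title[The complete Hausdorff spectrum of Lyapunov exponents]{The complete Hausdorff spectrum of Lyapunov exponents for self-affine systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80, 37C45, 37D35, 37H15}
\keywords{Self-affine set, multifractal analysis, Lyapunov exponents, Ledrappier--Young formula}

\begin{document}

\begin{abstract}
We compute the Hausdorff and packing dimensions of the projected level sets of the vector of Lyapunov exponents of an affine iterated function system on $\R^d$. The formula is valid at every point of the Lyapunov spectrum, boundary included. It holds in every dimension under the strong open set condition when the linear parts are typical. It also holds for almost all translations when the linear parts are arbitrary invertible matrices satisfying the usual norm bound. Both statements follow from an upper and a lower bound that are true for every affine iterated function system.
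\end{abstract}

\maketitle

\section{Introduction}

Multifractal analysis asks for the size of the set of points at which an asymptotic quantity takes a prescribed value. For Birkhoff averages the answer is classical (see, for instance, \cite{FFW}). Lyapunov exponents of matrix products are harder, because they are not additive. The entropy spectrum of the top exponent was studied by Feng \cite{Feng09}. That of the vector of all exponents was found by Feng and Huang \cite{FH} in the almost additive case, and by Mohammadpour \cite{Moh22,Moh23} for typical cocycles, in the interior of the spectrum. The set of attainable vectors is studied in \cite{BS}. In this paper we measure level sets by their dimension inside a self-affine set.

Let $d,N\ge2$. An \emph{affine iterated function system} (IFS) is a tuple $\Theta=(f_1,\dots,f_N)$ of maps $f_i(x)=A_ix+v_i$ of $\R^d$, where $A_i\in\GL$ and $\|A_i\|<1$. Its attractor is denoted by $X$. The \emph{strong open set condition} (SOSC) holds if there is an open set $U$ meeting $X$ such that the sets $f_i(U)$ are disjoint subsets of $U$. The system is \emph{exponentially separated} if for some $c>0$ any two compositions given by distinct words of the same length $n$ are at distance at least $c^n$ in the space of affine maps.

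Put $\Sigma=\{1,\dots,N\}^{\N}$ and $\Sigma_n=\{1,\dots,N\}^n$, and let $\sigma$ be the left shift. We write $\omega|_n$ for the prefix of length $n$ of $\omega$, and $[I]$ for the cylinder of a word $I$. For $I=i_1\cdots i_n$ let $A_I=A_{i_1}\cdots A_{i_n}$ and $f_I=f_{i_1}\circ\dots\circ f_{i_n}$. The canonical projection is $\pi\omega=\lim_nf_{\omega|_n}(0)$, written $\pi_v$ when the translations $v=(v_1,\dots,v_N)$ vary. Bowen's entropy $\htop$ \cite{Bowen} is the Hausdorff dimension on $\Sigma$ for the metric in which cylinders of length $n$ have diameter $e^{-n}$.

Let $\M$ be the set of $\sigma$-invariant probability measures, $\Erg$ the set of ergodic ones, and $h(\mu)$ the entropy of $\mu$. An \emph{$n$-step Bernoulli measure} is a Bernoulli measure $\nu$ for $\sigma^n$. Its average $\tilde\nu=\frac1n\sum_{i<n}\sigma^i_*\nu$ is ergodic, and the entropy and exponents of $\tilde\nu$ are those of $(\nu,\sigma^n)$ divided by $n$.

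For $B\in\GL$ with singular values $\sigma_1(B)\ge\dots\ge\sigma_d(B)$, put $\Psi(B)=(\log\sigma_1(B),\dots,\log\sigma_d(B))$. The \emph{level sets} and the \emph{Lyapunov spectrum} are
\[
E(\va)=\Big\{\omega\in\Sigma:\lim_{n\to\infty}\tfrac1n\Psi(A_{\omega|_n})=\va\Big\},\qquad \vL=\{\va\in\R^d:E(\va)\ne\emptyset\}.
\]

B\'ar\'any, Jordan, K\"aenm\"aki and Rams \cite{BJKR} computed $\dH\pi E(\va)$ for strongly irreducible planar systems with the SOSC, when $\va$ is an interior point or $\alpha_1=\alpha_2$. The work closest to ours is that of B\'ar\'any and Mohammadpour \cite{BM}. They treat typical linear parts and points $\va$ in the relative interior of $\vL$, under the SOSC if $d=3$ and for almost all translations if $d$ is arbitrary. Both papers rely on the dimension theory of self-affine measures \cite{BHR,Rap24,JPS}, which Li, Pan and Zhang \cite{LPZ} have since extended to all dimensions under the SOSC. For almost all translations, Birkhoff spectra were found in \cite{KR}, and projections of a fixed general subset of $\Sigma$ are studied in \cite{FLM}.

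We remove the restriction to interior points from both theorems of \cite{BM}, the restriction $d=3$ from the first, and typicality from the second. We also obtain the packing dimension. The passage to $d\ge4$ rests on \cite{LPZ}. The other improvements face two different obstacles.

First, a level set on the boundary may have positive dimension and carry no invariant measure (Example~\ref{ex:boundary}). No theorem about the dimension of invariant measures then applies to it. We concatenate typical words of a sequence of ergodic measures, as is customary for entropy spectra \cite{FFW,Feng09}. The difficulty is that a ball in $\R^d$ involves a long range of times, during which the measure may change. For diagonal systems such non-stationary measures were analysed by Das and Simmons \cite{DS}. We handle arbitrary matrices and arbitrary overlaps by showing that the conditional entropies in Feng's Ledrappier--Young formula are almost attained by predictors with finite memory, which survive concatenation. A related approximation underlies the lower semicontinuity of dimension in \cite{Feng23}.

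Second, without typicality the spectrum can be discontinuous at interior points (Example~\ref{ex:jump}), so it is not governed by the pressure. We replace the dominated subsystems of \cite{BM} by a closing lemma, which uses only the existence of the limit defining $E(\va)$. We then extract subsystems by pigeonholing singular directions, in the spirit of \cite{FS,MS}.

Section~\ref{sec:results} contains the statements, and Section~\ref{sec:linear} some linear algebra. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:typical} deals with typical matrices. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} gives examples.

\section{Statement of the main results}\label{sec:results}

For $\mu\in\M$ let $\vc(\mu)=(\chi_1(\mu),\dots,\chi_d(\mu))=\lim_n\frac1n\int\Psi(A_{\omega|_n})\,d\mu(\omega)$. All exponents are negative. For $q\in\R^d$ the \emph{pressure} is
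\[
P(q)=\limsup_{n\to\infty}\frac1n\log\sum_{I\in\Sigma_n}e^{\langle q,\Psi(A_I)\rangle}.
\]
For $s\in[0,d]$ let $s'(s)\in\R^d$ have $k$-th coordinate $\min\{s,k\}-\min\{s,k-1\}$. For $h\ge0$ and $0>\alpha_1\ge\dots\ge\alpha_d$ define
\begin{equation}\label{eq:D}
\begin{aligned}
\D(h,\va)&=\max\{s\in[0,d]:h+\langle s'(s),\va\rangle\ge0\}\\
&=\min\Big\{d,\ \min_{1\le k\le d}\Big(k-1+\frac{h+\alpha_1+\dots+\alpha_{k-1}}{|\alpha_k|}\Big)\Big\}.
\end{aligned}
\end{equation}
This function is continuous, and non-decreasing in $h$. The \emph{Lyapunov dimension} of $\mu$, truncated at $d$, is $\dL\mu=\D(h(\mu),\vc(\mu))$.

\begin{defn}
The tuple $(A_1,\dots,A_N)$ is \emph{pinching} if $\min_{k<d}\sigma_k(A_I)/\sigma_{k+1}(A_I)$ is unbounded over all words $I$. It is \emph{twisting} if for every $1\le k<d$, every $k$-dimensional subspace $F$ and all subspaces $G_1,\dots,G_r$ of codimension $k$, some word $K$ satisfies $A_KF\cap G_i=\{0\}$ for all $i$. It is \emph{typical} if it is both pinching and twisting.
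\end{defn}

This is the notion used in \cite{BM}. It goes back to Bonatti and Viana \cite{BV}.

\begin{maintheorem}\label{thm:A}
Let $\Theta$ be an affine IFS on $\R^d$ that satisfies the SOSC and has typical linear parts. Then for every $\va\in\vL$,
\begin{equation}\label{eq:main}
\begin{aligned}
\dH\pi E(\va)=\dP\pi E(\va)&=\D\big(\htop(E(\va)),\va\big)\\
&=\lim_{\eps\to0}\sup\{\dL\mu:\mu\in\Erg,\ |\vc(\mu)-\va|<\eps\},
\end{aligned}
\end{equation}
and this number equals
\begin{equation}\label{eq:pressure}
\sup\Big\{s\in[0,d]:\inf_{q\in\R^d}\big(P(s'(s)+q)-\langle q,\va\rangle\big)\ge0\Big\}.
\end{equation}
If $\va$ lies in the relative interior of $\vL$, it also equals
\begin{equation}\label{eq:exact}
\sup\{\dL\mu:\mu\in\M,\ \vc(\mu)=\va\}.
\end{equation}
When $d=2$, the SOSC may be replaced by exponential separation together with the absence of a common fixed point.
\end{maintheorem}

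For almost all translations, no algebraic assumption on the matrices is needed.

\begin{maintheorem}\label{thm:B}
Let $A_1,\dots,A_N\in\GL$ satisfy $\max_{i\ne j}(\|A_i\|+\|A_j\|)<1$. Then for Lebesgue-almost every $v\in\R^{dN}$, formula \eqref{eq:main} holds with $\pi=\pi_v$ for all $\va\in\vL$ simultaneously. If the tuple is twisting, the common value equals \eqref{eq:pressure} on $\vL$, and \eqref{eq:exact} on the relative interior of $\vL$.
\end{maintheorem}

The examples in Section~\ref{sec:examples} show that \eqref{eq:exact} can fail on the boundary for typical tuples, and that \eqref{eq:pressure} can fail without twisting. Both theorems are deduced from the next one, which assumes neither separation nor irreducibility. Put
\[
\HH_\eps(\va)=\sup\{h(\mu):\mu\in\Erg,\ |\vc(\mu)-\va|<\eps\},\qquad \HH(\va)=\lim_{\eps\to0}\HH_\eps(\va),
\]
with $\sup\emptyset=-\infty$.

\begin{maintheorem}\label{thm:C}
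For every affine IFS on $\R^d$, the spectrum $\vL$ is the closure of $\{\vc(\mu):\mu\in\Erg\}$. For every $\va\in\vL$ we have $\htop(E(\va))=\HH(\va)$ and
\[
\lim_{\eps\to0}\sup\{\dH\pi_*\mu:\mu\in\Erg,\ |\vc(\mu)-\va|<\eps\}\le\dH\pi E(\va)\le\dP\pi E(\va)\le\D(\HH(\va),\va).
\]
\end{maintheorem}

Theorems~\ref{thm:B} and~\ref{thm:C}, and Theorem~\ref{thm:A} for $d\le3$, use only published results. Theorem~\ref{thm:A} for $d\ge4$ uses the preprint \cite{LPZ}.

\section{Products of almost rank one matrices}\label{sec:linear}

In Sections~\ref{sec:linear}--\ref{sec:lower} we fix $\va$ with $0>\alpha_1\ge\dots\ge\alpha_d$. The letter $C$ denotes positive constants depending only on $\Theta$ and $\va$. We often use that adding $m$ letters to either end of $I$ changes $\Psi(A_I)$ by at most $Cm$.

Let $\K=\{k<d:\alpha_k>\alpha_{k+1}\}$, and define
\[
W=\bigotimes_{k\in\K}\wedge^k\R^d,\qquad \rho(B)=\bigotimes_{k\in\K}B^{\wedge k},\qquad \|B\|_\rho=\|\rho(B)\|=\prod_{k\in\K}\|B^{\wedge k}\|.
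\]
For $\K=\emptyset$ this means $W=\R$ and $\rho\equiv1$. For nonzero $y,z\in W$ put $\dist(y,z)=\min_\pm\big|y/|y|\pm z/|z|\big|$, which is a metric on the lines of $W$. A flag $(F_k)_{k\in\K}$ with $\dim F_k=k$ determines the line $\bigotimes_k\wedge^kF_k$. This is a continuous injection of a compact space, so the flag is a uniformly continuous function of its line.

Fix a singular value decomposition of each $B\in\GL$. Let $\xi(B)$ and $\eta(B)$ be unit vectors in the lines of the flags spanned by the leading left and right singular vectors, respectively. With suitable signs,
\begin{equation}\label{eq:rankone}
\rho(B)=\|B\|_\rho\big(\xi(B)\eta(B)^{T}+R\big),\qquad R\eta(B)=0,\qquad \|R\|=\tau(B):=\max_{k\in\K}\frac{\sigma_{k+1}(B)}{\sigma_k(B)},
\end{equation}
where $\tau\equiv0$ if $\K=\emptyset$. Let $P_k(B)$ be the orthogonal projection onto the span of the first $k$ right singular vectors. Then
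\begin{equation}\label{eq:proj}
\|P_k(B)B^{-1}\|=\sigma_k(B)^{-1}.
\end{equation}

\begin{lem}\label{lem:additive}
Let $B=B_1\cdots B_p$ and $n=n_1+\dots+n_p$. Suppose that $\sum_i|\Psi(B_i)-n_i\va|\le\theta$ and $\|B\|_\rho\ge e^{-\theta}\prod_i\|B_i\|_\rho$. Then $|\Psi(B)-n\va|\le C\theta$.
\end{lem}

\begin{proof}
Put $g(k)=\log\|B^{\wedge k}\|-n(\alpha_1+\dots+\alpha_k)$ for $0\le k\le d$. Submultiplicativity gives $g(k)\le d\theta$ for all $k$. We have $g(0)=0$, and $g(d)\ge-d\theta$ because the determinant is multiplicative. The second hypothesis gives $\sum_{k\in\K}g(k)\ge-(d^2+1)\theta$. Hence $g\ge-C\theta$ on $\K\cup\{0,d\}$. Between consecutive elements of this set $g$ is concave, so $|g|\le C\theta$ everywhere. Now take consecutive differences.
\end{proof}

Part (b) below is a simple form of the avalanche principle (see \cite{DK}).

\begin{lem}\label{lem:cone}
\begin{enumerate}
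\item[(a)] If $|y|=1$ and $|\langle y,\xi(B)\rangle|\ge\delta>0$, then $|\rho(B)^Ty|\ge\delta\|B\|_\rho$ and $\dist(\rho(B)^Ty,\eta(B))\le\tau(B)/\delta$.
\item[(b)] Suppose that $|\langle\eta(B_i),\xi(B_{i+1})\rangle|\ge\delta_i>0$ for $1\le i<p$, and that $\tau(B_i)\le\delta_{i-1}\delta_i/4$ for $1<i<p$. Then
\[
\|B_1\cdots B_p\|_\rho\ge\prod_{i<p}\frac{\delta_i}2\prod_{i\le p}\|B_i\|_\rho.
\]
\item[(c)] For all $B',B\in\GL$ we have $\dist(\eta(B'B),\eta(B))\le2\tau(B)\|B'\|_\rho\|B\|_\rho/\|B'B\|_\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:rankone}, $\rho(B)^Ty=\|B\|_\rho\big(\langle y,\xi(B)\rangle\eta(B)+R^Ty\big)$ with $R^Ty\perp\eta(B)$. This gives (a).

For (b), let $y_1=\eta(B_1)$, and let $y_{i+1}$ be $\rho(B_{i+1})^Ty_i$ normalised. If $\dist(y_i,\eta(B_i))\le\delta_i/2$, then $|\langle y_i,\xi(B_{i+1})\rangle|\ge\delta_i/2$. By (a), $|\rho(B_{i+1})^Ty_i|\ge\frac{\delta_i}2\|B_{i+1}\|_\rho$. If $i+1<p$, then (a) also gives $\dist(y_{i+1},\eta(B_{i+1}))\le\delta_{i+1}/2$. The claim follows by induction.

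For (c), write $\eta(B'B)=\rho(B)^T\rho(B')^T\xi(B'B)/\|B'B\|_\rho$. The component of this unit vector orthogonal to $\eta(B)$ has length at most $\tau(B)\|B\|_\rho\|B'\|_\rho/\|B'B\|_\rho$.
\end{proof}

\section{Upper bound}\label{sec:upper}

Let $\G_n(\eps)$ be the set of $I\in\Sigma_n$ such that $|\Psi(A_I)-n\va|\le\eps n$ and, for some possibly empty word $K=K(I)$ with $|K|<\dim W$,
\begin{equation}\label{eq:closed}
\|A_{IK}^2\|_\rho\ge e^{-\eps n}\|A_{IK}\|_\rho^2.
\end{equation}

\begin{lem}[Closing lemma]\label{lem:closing}
If $\omega\in E(\va)$ and $\eps>0$, then $\omega|_n\in\G_n(\eps)$ for all large $n$.
\end{lem}

\begin{proof}
We use the deterministic form of Oseledets' theorem \cite[Proposition~1.3]{Ruelle}. It says that if $(T_n)$ is a bounded sequence of matrices and all singular values of $T_n\cdots T_1$ have exponential growth rates, then each of these rates is the growth rate of $|T_n\cdots T_1u|$ for some vector $u$.

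Put $M_n=\rho(A_{\omega|_n})$ and $a=\sum_{k\in\K}(\alpha_1+\dots+\alpha_k)$, so that $\|M_n\|=e^{na+o(n)}$. The singular values of $M_n$ are products of those of $A_{\omega|_n}$, so the theorem applies to $T_n=\rho(A_{\omega_n})^{-1}$. It gives a unit vector $u\in W$ such that $z_n=M_n^{-1}u$ has length $e^{-na+o(n)}$.

Let $W'$ be the span of the vectors $\rho(A_K)u$ over all words $K$. The spans obtained from words of length at most $m$ increase strictly with $m$ until they stabilise. So the words with $|K|<\dim W$ already span $W'$. The space $W'$ is invariant under each $\rho(A_i)$, hence under each inverse, and therefore $z_n\in W'$. Thus $z_n=\sum_{|K|<\dim W}c_K\rho(A_K)u$ with $\sum|c_K|\le c|z_n|$, where $c$ does not depend on $n$. Apply $M_n$ and use $u=M_nz_n$. For one of these words $K$ we get
\[
1\le c|z_n|\,|M_n\rho(A_K)u|\le c|z_n|^2\,\|M_n\rho(A_K)M_n\|.
\]
Hence $\|M_n\rho(A_K)M_n\|\ge e^{2na-o(n)}$. Since $|K|$ is bounded, \eqref{eq:closed} holds for $I=\omega|_n$ when $n$ is large.
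\end{proof}

\begin{lem}\label{lem:count}
For all small $\eps>0$, $\ \limsup_n\frac1n\log\#\G_n(\eps)\le\HH_{C\eps}(\va)+C\eps$.
\end{lem}

\begin{proof}
Assume that $4\eps<\alpha_k-\alpha_{k+1}$ for all $k\in\K$. Let $n$ be large and $\delta=e^{-\eps n}/4$. For $I\in\G_n(\eps)$ put $B_I=A_{IK(I)}$. Then $\tau(B_I)\le\delta^2/4$. By \eqref{eq:rankone} and \eqref{eq:closed},
\[
|\langle\eta(B_I),\xi(B_I)\rangle|\ge\frac{\|B_I^2\|_\rho}{\|B_I\|_\rho^2}-2\tau(B_I)\ge2\delta.
\]
Partition the unit sphere of $W$ into at most $C\delta^{-\dim W}$ cells of diameter at most $\delta$. Sort the words $I\in\G_n(\eps)$ according to $K(I)$ and to the cell containing $\xi(B_I)$. There are at most $e^{C\eps n}$ classes.

Let $\mathcal S$ be a non-empty class, with common word $K$. For all $I,J\in\mathcal S$ we have $|\langle\eta(B_I),\xi(B_J)\rangle|\ge\delta$. By Lemmas~\ref{lem:cone}(b) and~\ref{lem:additive},
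\[
\big|\Psi(B_{I_1}\cdots B_{I_p})-p(n+|K|)\va\big|\le C\eps np\qquad\text{for all }p\ge1\text{ and }I_1,\dots,I_p\in\mathcal S.
\]
Let $\nu$ be the $(n+|K|)$-step Bernoulli measure that is uniform on $\{IK:I\in\mathcal S\}$. Then $|\vc(\tilde\nu)-\va|<C\eps$ and $h(\tilde\nu)=\log\#\mathcal S/(n+|K|)$. Therefore $\log\#\mathcal S\le(n+\dim W)\HH_{C\eps}(\va)$. Summing over the classes proves the lemma.
\end{proof}

\begin{prop}\label{prop:upper}
If $E(\va)\ne\emptyset$, then $0\le\htop(E(\va))\le\HH(\va)$ and $\dP\pi E(\va)\le\D(\HH(\va),\va)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:closing}, $E(\va)$ is contained in the union of the sets
\[
F_m=\{\omega:\omega|_n\in\G_n(\eps)\text{ for all }n\ge m\},\qquad m\ge1.
\]
Lemma~\ref{lem:count} gives $\htop(F_m)\le\HH_{C\eps}(\va)+C\eps$.

Fix $1\le k\le d$. For $I\in\G_n(\eps)$, the set $\pi[I]=f_I(X)$ lies in a box with sides $Ce^{n(\alpha_i+\eps)}$, $1\le i\le d$. So it is covered by $Ce^{d\eps n}\prod_{i<k}e^{n(\alpha_i-\alpha_k)}$ balls of radius $e^{n\alpha_k}$. Hence the upper box dimension of $\pi F_m$ is at most
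\[
k-1+\frac{\HH_{C\eps}(\va)+\alpha_1+\dots+\alpha_{k-1}+C\eps}{|\alpha_k|}.
\]
Entropy and packing dimension are countably stable, so it remains to let $\eps\to0$.
\end{proof}

\section{Lower bound}\label{sec:lower}

We identify $\mu\in\Erg$ with its extension to two-sided sequences $x=(x_i)_{i\in\mathbb Z}$. Write $x^-=(x_i)_{i\le0}$, $x|_m=x_1\cdots x_m$ and $\pi x=\pi(x_1x_2\cdots)$. Call $k$ a \emph{gap} of $\mu$ if $k=d$ or $\chi_k(\mu)>\chi_{k+1}(\mu)$. For a gap $k$, the Oseledets space
\[
V_k(x)=\Big\{z\in\R^d:\limsup_{n\to\infty}\tfrac1n\log|A_{x_{-n}}\cdots A_{x_0}z|<\chi_k(\mu)\Big\}
\]
almost surely has codimension $k$. It depends only on $x^-$, and $V_k(\sigma x)=A_{x_1}^{-1}V_k(x)$. Let $P_k(x)$ be the orthogonal projection onto $V_k(x)^\perp$, and define the conditional entropies
\[
h_k(\mu)=H_\mu\big(x_1\mid x^-,\,P_k(x)\pi x\big),\qquad h_0(\mu)=h(\mu).
\]
The following is Feng's Ledrappier--Young formula. We have rewritten \eqref{eq:LY} using summation by parts.

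\begin{thm}[{\cite[Theorems~1.2--1.4]{Feng23}}]\label{thm:feng}
For every affine IFS and every $\mu\in\Erg$, the measure $\pi_*\mu$ is exact dimensional and
\begin{equation}\label{eq:LY}
\dH\pi_*\mu=\sum_{k\text{ a gap}}\big(h(\mu)-h_k(\mu)\big)\Big(\frac1{|\chi_k(\mu)|}-\frac1{|\chi_{k+1}(\mu)|}\Big),
\end{equation}
where the last fraction is $0$ for $k=d$. If $\mu$ is Bernoulli and has $d$ distinct exponents, then for almost every $x$ and every $1\le k\le d$,
\begin{equation}\label{eq:LYproj}
\dH(P_k(x)\pi)_*\mu=\sum_{i=1}^k\frac{h_{i-1}(\mu)-h_i(\mu)}{|\chi_i(\mu)|}.
\end{equation}
\end{thm}

Suppose that every $k\in\K$ is a gap of $\mu$. By the two-sided Oseledets theorem, for almost every $x$ the span of the first $k$ left singular vectors of $A_{x|_m}$ converges to a complement of $V_k(x)$. Let $\xi(x)\in W$ be a unit vector in the line of this limit flag. Let $\eta(x)$ be a unit vector in the line of the flag $(V_k(x)^\perp)_{k\in\K}$. Then $\langle\eta(x),\xi(x)\rangle\ne0$, and $\eta(\sigma^mx)$ is parallel to $\rho(A_{x|_m})^T\eta(x)$. Using Lemma~\ref{lem:cone}(a) for the last assertion, we get that almost surely
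\begin{equation}\label{eq:osel}
\tau(A_{x|_m})\to0,\qquad \dist(\xi(A_{x|_m}),\xi(x))\to0,\qquad \dist(\eta(A_{x|_m}),\eta(\sigma^mx))\to0.
\end{equation}

\begin{thm}\label{thm:transfer}
Let $\Theta$ be any affine IFS. Let $\mu_j\in\Erg$ satisfy $\vc(\mu_j)\to\va$, $h(\mu_j)\to h$ and $\dH\pi_*\mu_j\to s$. Then there is a non-empty compact set $F\subset E(\va)$ with $\htop(F)\ge h$ and $\dH\pi F\ge s$.
\end{thm}

\begin{proof}
\emph{Step 1: choice of a subsequence.} Put $\K'=\K\cup\{d\}$. We may assume that every $k\in\K'$ is a gap of every $\mu_j$, and that $h_k(\mu_j)\to\bar h_k$ for $k\in\K'$. The terms of \eqref{eq:LY} with $k\notin\K'$ tend to zero. So, with the convention $1/|\alpha_{d+1}|=0$,
\begin{equation}\label{eq:s}
s=\sum_{k\in\K'}(h-\bar h_k)\Big(\frac1{|\alpha_k|}-\frac1{|\alpha_{k+1}|}\Big).
\end{equation}

Choose unit vectors $\xi_j,\eta_j$ with $\langle\eta_j,\xi_j\rangle\ne0$ whose lines form a point in the support of the $\mu_j$-distribution of $(\R\xi(x),\R\eta(x))$. The spaces $\operatorname{span}\{\xi_i:i>j\}$ decrease with $j$, so they stabilise. Thus for all large $j$ the vector $\xi_j$ is a combination of later ones, and hence $\langle\eta_j,\xi_i\rangle\ne0$ for some $i>j$. After passing to a further subsequence, we have
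\[
\delta_j:=\tfrac12|\langle\eta_j,\xi_{j+1}\rangle|>0\qquad\text{for all }j\ge1.
\]
Put $\delta_0=1$ and $\Delta_j=\prod_{1\le i<j}(\delta_i/2)$. The set
\[
Y_j=\{x:\dist(\xi(x),\xi_j)<\delta_{j-1}/4,\ \dist(\eta(x),\eta_j)<\delta_j/4\}
\]
has positive $\mu_j$-measure.

\smallskip
\emph{Step 2: predictors.} We claim that for each $j$ there is an integer $\ell_j$ with the following property. For each $k\in\K'$ there are probability vectors $q_{j,k}(\,\cdot\mid J,z)$ on $\{1,\dots,N\}$, indexed by $J\in\Sigma_{\ell_j}$ and $z\in\R^d$, such that $\log q_{j,k}$ is bounded and Lipschitz in $z$, and the function
\[
\phi_{j,k}(x)=-\log q_{j,k}\big(x_1\mid x_{1-\ell_j}\cdots x_0,\ P_k(x)\pi x\big)
\]
satisfies $\big|\int\phi_{j,k}\,d\mu_j-h_k(\mu_j)\big|<1/j$.

To see this, let $p$ be the conditional distribution of $x_1$ given $(x^-,P_k(x)\pi x)$. The integral of $-\log p(x_1)$ is $h_k(\mu_j)$. By dominated convergence it changes little if $p$ is replaced by $(1-\theta)p+\theta/N$ with $\theta>0$ small. The new function takes values in the simplex of probability vectors with all entries at least $\theta/N$. On this simplex the logarithm is Lipschitz. Finally, approximate the new function in $L^1$ by a function with values in the same simplex that is Lipschitz in $z$ and depends on finitely many coordinates of $x^-$. This proves the claim.

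Fix $\eps_j\in(0,1)$ so small that moving $z$ by at most $(2+\max_{y\in X}|y|)\eps_j$ changes each $\log q_{j,k}$ by at most $1/j$.

\smallskip
\emph{Step 3: construction of $F$.} We apply Egorov's theorem to \eqref{eq:osel} and to the theorems of Oseledets, Shannon--McMillan--Breiman and Birkhoff. This gives a set $Z_j\subset Y_j$ of positive $\mu_j$-measure and an integer $m_j\ge\max\{\ell_j,1\}$ such that the following hold for all $x\in Z_j$, $m\ge m_j$ and $k\in\K'$.
\begin{enumerate}
\item[(i)] The quantities $\frac1m\Psi(A_{x|_m})$, $-\frac1m\log\mu_j[x|_m]$ and $\frac1m\sum_{i<m}\phi_{j,k}(\sigma^ix)$ are within $1/j$ of $\vc(\mu_j)$, $h(\mu_j)$ and $\int\phi_{j,k}\,d\mu_j$, respectively.
\item[(ii)] We have $\tau(A_{x|_m})\le\delta_{j-1}\delta_j/4$, $\ \dist(\xi(A_{x|_m}),\xi_j)\le\delta_{j-1}/2$ and $\dist(\eta(A_{x|_m}),\eta(\sigma^mx))\le\delta_j/4$.
\item[(iii)] If $B\in\GL$ and $\|BA_{x|_m}\|_\rho\ge\Delta_j\|B\|_\rho\|A_{x|_m}\|_\rho$, then $\|P_k(BA_{x|_m})-P_k(\sigma^mx)\|\le\eps_j$.
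\item[(iv)] For every word $I$ of length $m_j$, the set $f_I(X)$ has diameter at most $\eps_j$.
\end{enumerate}
Property (iii) follows from Lemma~\ref{lem:cone}(c), the uniform convergence in \eqref{eq:osel}, and the uniform continuity of a flag as a function of its line. For $k=d$ both projections are the identity.

Only now do we choose the lengths of the blocks. Put
\[
R_j=2m_j+\log\frac2{\delta_j}+\log\frac2{\mu_j(Z_j)^2}+\log\frac1{\eps_j}.
\]
By the mean ergodic theorem there is an integer $T_j\ge j(R_1+\dots+R_{j+1})$ such that $Z_j^*=Z_j\cap\sigma^{-T_j}Z_j$ has $\mu_j$-measure at least $\mu_j(Z_j)^2/2$. Let $F$ be the set of all sequences
\[
\omega=I_1I_2I_3\cdots,\qquad\text{where }I_j=x^j|_{T_j}\text{ and }x^j\in Z_j^*.
\]
This set is compact. Let $\nu$ be the distribution of $\omega$ when the $x^j$ are independent with laws $\mu_j(\,\cdot\mid Z_j^*)$.

Put $S_j=T_1+\dots+T_j$, and write each time $n\ge0$ as $n=S_{j-1}+m$ with $0\le m<T_j$. Then
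\begin{equation}\label{eq:small}
R_1+\dots+R_j=o(n)\qquad\text{and}\qquad\sum_{i<j}T_ic_i+mc_j=o(n)\quad\text{whenever }c_i\to0.
\end{equation}
All error terms below are uniform in $\omega\in F$ and in the choice of points $x^j$ representing $\omega$.

\smallskip
\emph{Step 4: exponents and entropy.} Let $\omega\in F$ and $n=S_{j-1}+m$ with $m\ge m_j$. Put $B_i=A_{I_i}$ for $i<j$, and $B_j=A_{x^j|_m}$. For $i<j$ we have $\sigma^{T_i}x^i\in Y_i$. So (ii) gives $\dist(\eta(B_i),\eta_i)\le\delta_i/2$ and $\dist(\xi(B_{i+1}),\xi_{i+1})\le\delta_i/2$. Hence $|\langle\eta(B_i),\xi(B_{i+1})\rangle|\ge\delta_i$, and Lemma~\ref{lem:cone}(b) yields
\begin{equation}\label{eq:glue}
\|A_{\omega|_n}\|_\rho\ge\Delta_j\prod_{i\le j}\|B_i\|_\rho\ge\Delta_j\|B_1\cdots B_{j-1}\|_\rho\|B_j\|_\rho.
\end{equation}
By (i), \eqref{eq:small} and Lemma~\ref{lem:additive},
\begin{equation}\label{eq:exponents}
\Psi(A_{\omega|_n})=n\va+o(n).
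\end{equation}
Since $m_j=o(n)$, this also holds at the times with $m<m_j$. Thus $F\subset E(\va)$. Moreover,
\begin{equation}\label{eq:mass}
\nu[\omega|_n]\le\frac{\mu_j[x^j|_m]}{\mu_j(Z_j^*)}\prod_{i<j}\frac{\mu_i[I_i]}{\mu_i(Z_i^*)}\le e^{-nh+o(n)},
\end{equation}
again by (i) and \eqref{eq:small}. If $m<m_j$, we use here only that $\mu_j[x^j|_m]\le1$. The mass distribution principle gives $\htop(F)\ge h$.

\smallskip
\emph{Step 5: the mass of a ball.} Call $n=S_{j-1}+m$ \emph{regular} if $m_j\le m\le T_j-m_j$. For $\omega\in F$ and $k\in\K'$, put
\[
b_k(n)=\begin{cases}\phi_{j,k}(\sigma^mx^j)+1/j&\text{if $n$ is regular},\\ \log N&\text{otherwise.}\end{cases}
\]
By (i), the first $m$ times of the $j$-th block contribute $m\int\phi_{j,k}\,d\mu_j+O(m/j+m_j)$ to the sum of $b_k$, for any $m\le T_j$. So \eqref{eq:small} gives
\begin{equation}\label{eq:birk}
\sum_{i<n}b_k(i)=n\bar h_k+o(n).
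\end{equation}

Fix $\eps\in(0,1)$. Let $t$ be large and $y\in\R^d$. Put $n_k=\lfloor(1-\eps)t/|\alpha_k|\rfloor$ for $1\le k\le d$, and $n_{d+1}=0$. Each $0\le n<n_1$ belongs to exactly one interval $[n_{k+1},n_k)$, and this $k$ lies in $\K'$. For such $n$ and $I\in\Sigma_n$, define a probability vector $Q(\,\cdot\mid I)$ as follows. If $n$ is not regular, it is uniform. If $n=S_{j-1}+m$ is regular and $J$ consists of the last $\ell_j$ letters of $I$, then
\[
Q(\,\cdot\mid I)=q_{j,k}\big(\,\cdot\mid J,\ P_k(A_I)f_I^{-1}(y)\big).
\]
The products $Q(i_1\cdots i_{n_1})=\prod_{n<n_1}Q(i_{n+1}\mid i_1\cdots i_n)$ form a probability distribution on $\Sigma_{n_1}$. It depends on $y$ and $t$, but not on $\omega$.

Now let $\omega\in F$ satisfy $|\pi\omega-y|\le e^{-t}$. Let $n=S_{j-1}+m\in[n_{k+1},n_k)$ be regular, and put $I=\omega|_n$. Since $f_I^{-1}(y)=\pi\sigma^n\omega+A_I^{-1}(y-\pi\omega)$, it follows from \eqref{eq:proj} and \eqref{eq:exponents} that
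\[
\big|P_k(A_I)f_I^{-1}(y)-P_k(A_I)\pi\sigma^n\omega\big|\le\frac{e^{-t}}{\sigma_k(A_I)}\le e^{-\eps t+o(t)}\le\eps_j.
\]
The last inequality holds for all large $t$, uniformly in $n<n_1$, because $\log(1/\eps_j)\le R_j=o(t)$. By (iv) we have $|\pi\sigma^n\omega-\pi\sigma^mx^j|\le\eps_j$. By \eqref{eq:glue} and (iii) we have $\|P_k(A_I)-P_k(\sigma^mx^j)\|\le\eps_j$. Altogether,
\[
\big|P_k(A_I)f_I^{-1}(y)-P_k(\sigma^mx^j)\pi\sigma^mx^j\big|\le\big(2+\max_{y'\in X}|y'|\big)\eps_j.
\]
Also, the letters of $\omega$ in positions $n-\ell_j+1,\dots,n+1$ are those of $x^j$ in positions $m-\ell_j+1,\dots,m+1$. By the choice of $\eps_j$,
\[
-\log Q(\omega_{n+1}\mid\omega|_n)\le b_k(n).
\]
This inequality is trivially true when $n$ is not regular. Summing it and using \eqref{eq:birk}, we obtain
\[
-\log Q(\omega|_{n_1})\le\sum_{k\in\K'}(n_k-n_{k+1})\bar h_k+o(t).
\]

Since $Q$ has total mass one, the exponential of the right-hand side bounds the number of words $\omega|_{n_1}$ with $\omega\in F$ and $|\pi\omega-y|\le e^{-t}$. By \eqref{eq:mass}, each of the corresponding cylinders has $\nu$-measure at most $e^{-n_1h+o(t)}$. As $n_1=\sum_{k\in\K'}(n_k-n_{k+1})$, formula \eqref{eq:s} gives
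\[
\pi_*\nu\big(B(y,e^{-t})\big)\le\exp\Big(-\sum_{k\in\K'}(n_k-n_{k+1})(h-\bar h_k)+o(t)\Big)=e^{-(1-\eps)st+o(t)},
\]
uniformly in $y$. Thus $\dH\pi F\ge(1-\eps)s$ for every $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\va\in\vL$, then $\HH(\va)\ge0$ by Proposition~\ref{prop:upper}, so $\va$ is a limit of exponents of ergodic measures. Conversely, let $\mu_j\in\Erg$ be any sequence with $\vc(\mu_j)\to\va$. Applying Theorem~\ref{thm:transfer} along subsequences gives $E(\va)\ne\emptyset$ and
\[
\htop(E(\va))\ge\limsup_jh(\mu_j),\qquad \dH\pi E(\va)\ge\limsup_j\dH\pi_*\mu_j.
\]
Together with Proposition~\ref{prop:upper}, this proves all the assertions.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $\va\in\vL$. Suppose that there are $\mu_j\in\Erg$ with $\vc(\mu_j)\to\va$, $h(\mu_j)\to\HH(\va)$ and $\dH\pi_*\mu_j=\dL\mu_j$. Then \eqref{eq:main} holds at $\va$.
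\end{cor}

\begin{proof}
By the continuity of $\D$, the two ends of the chain of inequalities in Theorem~\ref{thm:C} agree. The last expression in \eqref{eq:main} equals $\D(\HH(\va),\va)$ because $\D$ is also monotone in $h$.
\end{proof}

\section{Typical matrices}\label{sec:typical}

In this section the tuple $(A_1,\dots,A_N)$ is assumed to be twisting. Pinching is not needed. The first lemma is close in spirit to the Zariski density arguments of \cite{BS,MS}.

\begin{lem}\label{lem:position}
There is an integer $r_0$ with the following property. For every $R>r_0$ there are words $K_1,\dots,K_R$ and $\delta>0$ such that, for every $1\le k\le d$ and all decomposable unit vectors $\zeta,\zeta'\in\wedge^k\R^d$, the inequality $|\langle\zeta',A_{K_i}^{\wedge k}\zeta\rangle|<\delta$ holds for at most $r_0$ indices $i$.
\end{lem}

\begin{proof}
The Zariski closure $\mathsf G$ of the semigroup $\{A_K\}$ in $\GL$ is a group \cite[Lemma~6.15]{BQ}. Its identity component $\mathsf G^0$ is an irreducible variety and has finite index. The matrices $A_K$ that lie in $\mathsf G^0$ are Zariski dense in it.

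Let $\zeta$ represent a subspace $F$, and let $\zeta'$ represent $G^\perp$. Then $\langle\zeta',g^{\wedge k}\zeta\rangle\ne0$ if and only if $gF\cap G=\{0\}$. We claim that this holds for some $g\in\mathsf G^0$. For $k=d$ there is nothing to prove. For $k<d$, apply twisting to $F$ and $g_1G,\dots,g_rG$, where the $g_i$ represent $\mathsf G/\mathsf G^0$. The resulting matrix $A_K$ equals $g_ig$ for some $i$ and some $g\in\mathsf G^0$, and this $g$ is as required.

Let $\mathcal F$ be the space of functions on $\mathsf G^0$ spanned by the matrix entries of all the $g^{\wedge k}$, and put $r_0=\dim\mathcal F$. We choose $A_{K_1},A_{K_2},\dots\in\mathsf G^0$ inductively, so that the evaluations at any $r_0$ or fewer of them are linearly independent on $\mathcal F$. For each set of fewer than $r_0$ points already chosen, pick a nonzero element of $\mathcal F$ vanishing on that set. By irreducibility, the product of these finitely many functions is nonzero at some $A_K\in\mathsf G^0$. This is the next point.

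A nonzero element of $\mathcal F$ now vanishes at fewer than $r_0$ of the points. So the $(r_0+1)$-th smallest of the numbers $|\langle\zeta',A_{K_i}^{\wedge k}\zeta\rangle|$, $i\le R$, is positive. It depends continuously on $(\zeta,\zeta')$, and compactness provides $\delta$.
\end{proof}

Let $\mathcal B\subset\Erg$ be the set of averages $\tilde\nu$ of fully supported $n$-step Bernoulli measures $\nu$, for all $n\ge1$. We write $H(p)$ for the Shannon entropy of a probability vector $p$.

\begin{lem}\label{lem:bernoulli}
For every $\eps>0$, all large $n$ and every probability vector $p$ on $\Sigma_n$, there is $\mu\in\mathcal B$ with
\[
h(\mu)\ge\tfrac1nH(p)-\eps\qquad\text{and}\qquad\Big|\vc(\mu)-\tfrac1n\sum_Ip_I\Psi(A_I)\Big|\le\eps.
\]
\end{lem}

\begin{proof}
It suffices to prove this for $\eps<1$ and with $C\eps$ in place of $\eps$, where $C$ depends only on the tuple. Apply Lemma~\ref{lem:position} with $R>r_0/\eps$, and let $\ell=\max_i|K_i|$. Define a random word $J\in\Sigma_{n+\ell}$ as follows. With probability $\eps$, it is uniformly distributed. Otherwise
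\[
J=1^{\ell-|K_i|}\,I\,K_i,
\]
where $I$ has law $p$, and $i$ is uniform in $\{1,\dots,R\}$ and independent of $I$. Let $\nu$ be the $(n+\ell)$-step Bernoulli measure given by the law of $J$, and let $\mu=\tilde\nu\in\mathcal B$. By concavity, the entropy of $J$ is at least $(1-\eps)H(p)$. This gives the first inequality.

Fix $k$, and put $a_k=\sum_Ip_I\log\|A_I^{\wedge k}\|$. Let $\zeta\in\wedge^k\R^d$ be a decomposable unit vector. The map $A_I^{\wedge k}$ has a decomposable top right singular vector $\zeta_I$, and
\[
|A_I^{\wedge k}A_{K_i}^{\wedge k}\zeta|\ge\|A_I^{\wedge k}\|\,|\langle\zeta_I,A_{K_i}^{\wedge k}\zeta\rangle|.
\]
Given $I$, the last factor is at least $\delta$ with probability at least $1-\eps$. In all cases $|\log|A_J^{\wedge k}\zeta||\le C(n+\ell)$. Therefore
\[
a_k-C\eps n-C'\le\mathbb E\log|A_J^{\wedge k}\zeta|\le\mathbb E\log\|A_J^{\wedge k}\|\le a_k+C\eps n+C',
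\]
where $C'$ does not depend on $n$, $p$ or $\zeta$. Apply the lower bound successively to independent copies of $J$, and combine the upper bound with subadditivity. This shows that $(n+\ell)(\chi_1(\mu)+\dots+\chi_k(\mu))$ lies between the same two bounds. The second inequality follows for large $n$.
\end{proof}

For typical tuples, the identities in the next proposition were obtained at interior points in \cite{Moh22,Moh23}.

\begin{prop}\label{prop:twisting}
Let the tuple be twisting, and let $\va\in\vL$.
\begin{enumerate}
\item[(a)] There are $\mu_j\in\mathcal B$ with $\vc(\mu_j)\to\va$ and $h(\mu_j)\to\HH(\va)$.
\item[(b)] $\HH(\va)=\inf_{q\in\R^d}\big(P(q)-\langle q,\va\rangle\big)$.
\item[(c)] The set $\vL$ is convex. If $\va$ is in its relative interior, then $\HH(\va)=\sup\{h(\mu):\mu\in\M,\ \vc(\mu)=\va\}$.
\end{enumerate}
Consequently $\D(\HH(\va),\va)$ equals \eqref{eq:pressure} on $\vL$, and \eqref{eq:exact} on the relative interior of $\vL$.
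\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:bernoulli} to $p_I=\mu[I]$, where $\mu\in\M$. We obtain measures in $\mathcal B$ with exponents arbitrarily close to $\vc(\mu)$ and entropy at least $h(\mu)-\eps$. This proves (a). It also shows that $\HH$ is the upper semicontinuous envelope of
\[
\HH^*(\vec\beta)=\sup\{h(\mu):\mu\in\M,\ \vc(\mu)=\vec\beta\}.
\]
Both $h$ and $\vc$ are affine on $\M$, so $\HH^*$ is concave. Hence $\HH$ is concave, and $\vL=\{\HH\ge0\}$ is the closure of the convex set $\{\HH^*\ge0\}$. A concave function is continuous on the relative interior of its domain, and (c) follows.

For every probability vector $p$ on $\Sigma_n$,
\[
\log\sum_{I\in\Sigma_n}e^{\langle q,\Psi(A_I)\rangle}\ge H(p)+\Big\langle q,\sum_Ip_I\Psi(A_I)\Big\rangle,
\]
with equality when $p_I$ is proportional to $e^{\langle q,\Psi(A_I)\rangle}$. Use the inequality with $p_I=\mu[I]$, and apply Lemma~\ref{lem:bernoulli} in the case of equality. This gives
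\[
P(q)=\sup_{\mu\in\M}\big(h(\mu)+\langle q,\vc(\mu)\rangle\big)=\sup_{\vec\beta\in\vL}\big(\HH(\vec\beta)+\langle q,\vec\beta\rangle\big).
\]
Since $\HH$ is concave and upper semicontinuous, Legendre duality gives (b). By (b), the infimum in \eqref{eq:pressure} is $\HH(\va)+\langle s'(s),\va\rangle$. The final assertion now follows from \eqref{eq:D} and (c).
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proofs}

We use the projection theorem of Li, Pan and Zhang in the following form. It is \cite[Theorem~1.8]{LPZ} with $d_0=d$. By Fubini's theorem, the hypothesis on $V_k$ below implies their Oseledets non-concentration property.

\begin{thm}[Li, Pan and Zhang]\label{thm:LPZ}
Let $\mu$ be a fully supported Bernoulli measure with $d$ distinct exponents. Suppose that for every $k<d$ and every $k$-dimensional subspace $F$, almost surely $V_k(x)\cap F=\{0\}$. Then for almost every $x$ and every $1\le k\le d$,
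\[
\dH(P_k(x)\pi)_*\mu=\min\{k,\dH\pi_*\mu\}.
\]
\end{thm}

In \cite{LPZ} the next statement is deduced for Zariski dense tuples. We check that typicality is enough. For $d=2$ and $d=3$ it is contained in \cite{BHR} and \cite[Theorem~1.9]{Rap24}, because typical tuples are strongly irreducible and proximal.

\begin{prop}\label{prop:nodrop}
Suppose that $\Theta$ satisfies the SOSC and has typical linear parts. Then $\dH\pi_*\mu=\dL\mu$ for every fully supported Bernoulli measure $\mu$.
\end{prop}

\begin{proof}
Pinching and twisting imply that the exponents of $\mu$ are distinct \cite[Theorem~8.1]{Viana}. For a $k$-dimensional subspace $F$, let $\theta(F)=\mu\{x:V_k(x)\cap F\ne\{0\}\}$. This function is upper semicontinuous on the Grassmannian, so it attains its maximum at some $F_0$. Since $V_k(x)=A_{x_0}^{-1}V_k(\sigma^{-1}x)$ and $\mu$ is Bernoulli,
\[
\theta(F)=\sum_i\mu[i]\,\theta(A_iF).
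\]
Thus $\theta(A_KF_0)=\theta(F_0)$ for every word $K$. Take the words of Lemma~\ref{lem:position}. Each $V_k(x)$ meets at most $r_0$ of the spaces $A_{K_i}F_0$ non-trivially, so $R\,\theta(F_0)\le r_0$. As $R$ is arbitrary, $\theta\equiv0$, and Theorem~\ref{thm:LPZ} applies.

Put $s=\dH\pi_*\mu$. Comparing Theorem~\ref{thm:LPZ} with \eqref{eq:LYproj}, we see that $(h_{k-1}(\mu)-h_k(\mu))/|\chi_k(\mu)|$ is the $k$-th coordinate of $s'(s)$. Hence
\[
h(\mu)-h_d(\mu)+\langle s'(s),\vc(\mu)\rangle=0.
\]
It remains to show that $h_d(\mu)=0$. Let $U$ be the open set in the SOSC, and choose a word $I$ with $f_I(X)\subset U$. Almost surely $I$ occurs in $x_2x_3\cdots$, and then $\pi x\in f_{x_1}(U)$. The sets $f_i(U)$ are disjoint, so $\pi x$ determines $x_1$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The iterate $(f_I)_{I\in\Sigma_n}$ inherits the separation hypotheses, and it has the same attractor. It is pinching, because a word can be padded by fewer than $n$ letters. It is also twisting. Indeed, apply twisting to $F$ and the spaces $A_1^{-j}G_i$ with $0\le j<n$, and prefix the resulting word by the $1^j$ that makes its length divisible by $n$.

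Let $\nu$ be a fully supported $n$-step Bernoulli measure. By Proposition~\ref{prop:nodrop} applied to the iterate,
\[
\dH\pi_*\nu=\D\big(nh(\tilde\nu),n\vc(\tilde\nu)\big)=\dL\tilde\nu.
\]
In the planar exponentially separated case, the same equality is the theorem of Hochman and Rapaport \cite[Theorem~1.1]{HR}. It applies to strongly irreducible and proximal systems without a common fixed point. The measure $\pi_*\tilde\nu$ is exact dimensional and $\pi_*\nu\ll\pi_*\tilde\nu$, so the two have the same dimension. Thus $\dH\pi_*\mu=\dL\mu$ for every $\mu\in\mathcal B$. The theorem now follows from Proposition~\ref{prop:twisting} and Corollary~\ref{cor:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Jordan, Pollicott and Simon \cite{JPS} proved that for each $\mu\in\Erg$ we have $\dH(\pi_v)_*\mu=\dL\mu$ for almost every $v$. Their assumption $\|A_i\|<1/2$ serves only to verify the self-affine transversality condition, which holds under our norm bound by \cite[Proposition~10.4.1]{BSS}.

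Choose a countable set $\mathcal D\subset\Erg$ such that the pairs $(h(\mu),\vc(\mu))$ with $\mu\in\mathcal D$ are dense in $\{(h(\mu),\vc(\mu)):\mu\in\Erg\}\subset\R^{d+1}$. For almost every $v$, the equality $\dH(\pi_v)_*\mu=\dL\mu$ holds for all $\mu\in\mathcal D$. For such $v$, the hypothesis of Corollary~\ref{cor:criterion} is satisfied at every $\va\in\vL$. The last assertion of the theorem follows from Proposition~\ref{prop:twisting}.
\end{proof}

\section{Examples and remarks}\label{sec:examples}

The first example uses a well-known mechanism for the non-existence of Lyapunov-minimising measures (compare \cite{BR}).

\begin{example}\label{ex:boundary}
Let $A_1=A_2=c\operatorname{diag}(1,1/4)$. Let $A_3$ and $A_4$ be $c$ times the rotations by $90^\circ$ and by one radian. This tuple is typical. Choose $c>0$ small and translations for which the SOSC holds, and put $\va=(\log\frac c2,\log\frac c2)$.

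For $I,J\in\{1,2\}^n$ we have $A_{I3J3}=-c^{2n+2}4^{-n}\,\mathrm{Id}$. The uniform Bernoulli measures on these words have exponents tending to $\va$ and entropies tending to $\log2$. By Theorems~\ref{thm:A} and~\ref{thm:C}, $\va\in\vL$ and $\dH\pi E(\va)\ge\log2/\log(2/c)>0$.

On the other hand, $\chi_1(\mu)+\chi_2(\mu)=2\log c-\mu([1]\cup[2])\log4$ for every $\mu\in\M$. So $\vc(\mu)=\va$ would force $\mu$ to be carried by $\{1,2\}^\N$, where the top exponent is $\log c$. Hence no invariant measure has exponents $\va$, and the set in \eqref{eq:exact} is empty.
\end{example}

\begin{example}\label{ex:jump}
Let $A_1=\operatorname{diag}(e^{-1},e^{-9})$ and $A_2=\dots=A_7=\operatorname{diag}(e^{-6},e^{-4})$. An ergodic measure with $\mu[1]=p$ has exponents $\va_t=(-5+t,-5-t)$, where $t=|5p-1|$. The largest entropy of such a measure is $H(p,1-p)+(1-p)\log6$. So $\vL=\{\va_t:0\le t\le4\}$, and
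\[
\HH(\va_1)=\log6>H(\tfrac25,\tfrac35)+\tfrac35\log6=\lim_{t\downarrow1}\HH(\va_t).
\]
By Theorem~\ref{thm:B}, for almost every $v$ the function $t\mapsto\dH\pi_vE(\va_t)=\HH(\va_t)/(5-t)$ jumps at $t=1$. In contrast, \eqref{eq:pressure} equals $\D(\widehat\HH(\va),\va)$, where $\widehat\HH(\va)=\inf_q(P(q)-\langle q,\va\rangle)$ is concave and finite on $\vL$. Thus \eqref{eq:pressure} is continuous at $t=1$, and it cannot describe the spectrum.
\end{example}

\begin{rem}
Corollary~\ref{cor:criterion} also applies to explicit reducible systems. Suppose that $A_i=\operatorname{diag}(\lambda_{i,1},\dots,\lambda_{i,d})$, that the $d$ coordinate systems have no exact overlaps, and that the vectors $(|\lambda_{i,k}|)_{i\le N}$, $1\le k\le d$, are distinct. Then \eqref{eq:main} holds on all of $\vL$.

Indeed, an ergodic measure with letter frequencies $p$ has entropy at most $H(p)$, and its exponents are the numbers $\sum_ip_i\log|\lambda_{i,k}|$ in decreasing order. Approximate $p$ by a rational vector $p'$ for which these numbers are distinct. Take the uniform Bernoulli measure on the words of a large length with frequencies $p'$. Its entropy per letter is close to $H(p')$, and all these words have the same linear part. By a recent theorem of Rapaport on homogeneous diagonal systems \cite[Theorem~1.2]{Rap26}, the dimension of its projection is its Lyapunov dimension.
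\end{rem}

Two questions remain open here. We have not replaced the SOSC by exponential separation in Theorem~\ref{thm:A} when $d\ge3$. By the proof in Section~\ref{sec:proofs}, this would follow at once from the corresponding statement for self-affine measures. We also do not know whether the first inequality in Theorem~\ref{thm:C} is an equality for every affine IFS.

\begin{thebibliography}{99}

\bibitem{BHR} B.~B\'ar\'any, M.~Hochman and A.~Rapaport, Hausdorff dimension of planar self-affine sets and measures, \emph{Invent. Math.} 216 (2019).

\bibitem{BJKR} B.~B\'ar\'any, T.~Jordan, A.~K\"aenm\"aki and M.~Rams, Birkhoff and Lyapunov spectra on planar self-affine sets, \emph{Int. Math. Res. Not.} (2021).

\bibitem{BM} B.~B\'ar\'any and R.~Mohammadpour, Hausdorff spectrum of Lyapunov exponents for higher-dimensional self-affine systems, arXiv:2609.19309.

\bibitem{BSS} B.~B\'ar\'any, K.~Simon and B.~Solomyak, \emph{Self-similar and self-affine sets and measures}, Amer. Math. Soc., 2023.

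\bibitem{BQ} Y.~Benoist and J.-F.~Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem{BR} J.~Bochi and M.~Rams, The entropy of Lyapunov-optimizing measures of some matrix cocycles, \emph{J. Mod. Dyn.} 10 (2016).

\bibitem{BV} C.~Bonatti and M.~Viana, Lyapunov exponents with multiplicity 1 for deterministic products of matrices, \emph{Ergodic Theory Dynam. Systems} 24 (2004).

\bibitem{Bowen} R.~Bowen, Topological entropy for noncompact sets, \emph{Trans. Amer. Math. Soc.} 184 (1973).

\bibitem{BS} E.~Breuillard and C.~Sert, The joint spectrum, \emph{J. London Math. Soc.} 103 (2021).

\bibitem{DS} T.~Das and D.~Simmons, The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result, \emph{Invent. Math.} 210 (2017).

\bibitem{DK} P.~Duarte and S.~Klein, \emph{Lyapunov exponents of linear cocycles}, Atlantis Press, 2016.

\bibitem{FFW} A.-H.~Fan, D.-J.~Feng and J.~Wu, Recurrence, dimension and entropy, \emph{J. London Math. Soc.} 64 (2001).

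\bibitem{Feng09} D.-J.~Feng, Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices, \emph{Israel J. Math.} 170 (2009).

\bibitem{Feng23} D.-J.~Feng, Dimension of invariant measures for affine iterated function systems, \emph{Duke Math. J.} 172 (2023).

\bibitem{FH} D.-J.~Feng and W.~Huang, Lyapunov spectrum of asymptotically sub-additive potentials, \emph{Comm. Math. Phys.} 297 (2010).

\bibitem{FLM} D.-J.~Feng, C.-H.~Lo and C.-Y.~Ma, Dimensions of projected sets and measures on typical self-affine sets, \emph{Adv. Math.} 431 (2023).

\bibitem{FS} D.-J.~Feng and P.~Shmerkin, Non-conformal repellers and the continuity of pressure for matrix cocycles, \emph{Geom. Funct. Anal.} 24 (2014).

\bibitem{HR} M.~Hochman and A.~Rapaport, Hausdorff dimension of planar self-affine sets and measures with overlaps, \emph{J. Eur. Math. Soc.} 24 (2022).

\bibitem{JPS} T.~Jordan, M.~Pollicott and K.~Simon, Hausdorff dimension for randomly perturbed self affine attractors, \emph{Comm. Math. Phys.} 270 (2007).

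\bibitem{KR} A.~K\"aenm\"aki and H.~W.~J.~Reeve, Multifractal analysis of Birkhoff averages for typical infinitely generated self-affine sets, \emph{J. Fractal Geom.} 1 (2014).

\bibitem{LPZ} J.~Li, W.~Pan and Z.~Zhang, Dimension of affine iterated function systems on $\R^d$, arXiv:2610.15485.

\bibitem{Moh22} R.~Mohammadpour, Entropy spectrum of Lyapunov exponents for typical cocycles, arXiv:2210.11574.

\bibitem{Moh23} R.~Mohammadpour, Restricted variational principle for Lyapunov exponents of typical one-step cocycles, arXiv:2301.01721.

\bibitem{MS} I.~D.~Morris and C.~Sert, A variational principle relating self-affine measures to self-affine sets, arXiv:2303.03437.

\bibitem{Rap24} A.~Rapaport, On self-affine measures associated to strongly irreducible and proximal systems, \emph{Adv. Math.} 449 (2024).

\bibitem{Rap26} A.~Rapaport, The exact overlaps conjecture for diagonal self-affine sets, arXiv:2612.02048.

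\bibitem{Ruelle} D.~Ruelle, Ergodic theory of differentiable dynamical systems, \emph{Publ. Math. IH\'ES} 50 (1979).

\bibitem{Viana} M.~Viana, \emph{Lectures on Lyapunov exponents}, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
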